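\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\E {{\mathcal E}}
\def\H {{\mathcal H}}
\def\M {{\mathcal M}}
\def\B {{\mathcal B}}
\def\D {{\mathcal D}}
\def\K {{\mathcal K}}
\def\X {{\mathcal X}}
\def\A {{\mathfrak A}}
\def\EE {{\mathfrak E}}
\def\I {{\mathfrak I}}
\def\R {\mathbb{R}}
\def\HH{{\rm H}}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ddt{\frac{\d}{\d t}}
\def\dist{\boldsymbol{\delta}}
\def \l {\langle}
\def \r {\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[BBM equation with memory and arbitrary force]
{Attractors for the Benjamin-Bona-Mahony equation with memory\\ under arbitrary external forces}
\author{Claude}
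\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B41, 35Q53, 37L30, 45K05}
\keywords{Benjamin-Bona-Mahony equation, dissipative memory, large forces, global attractors, exponential attractors}

\begin{document}

\begin{abstract}
We study the equation
$$
u_t - u_{txx} + u_x - \int_0^\infty g(s) u_{xx}(t-s) \d s + u u_x = f
$$
on a bounded interval with Dirichlet boundary conditions.
Dell'Oro, Goubet, Mammeri and Pata proved the existence of the global attractor
for small $f$. We remove this restriction. For every $f\in H^{-1}$, the global attractor exists
if and only if $g\leq -\Theta g'$ for some $\Theta>0$. In that case it has finite fractal dimension and
lies in a regular exponential attractor. The same holds for every convex flux, with no growth condition.
The proof rests on a nonlinear observability inequality, obtained by estimating the
flux in a thin layer at the boundary.
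\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent
The Benjamin-Bona-Mahony (BBM) equation \cite{BBM} is a model for long waves in shallow water.
On a bounded interval $\I=(a,b)$, with the boundary condition
\begin{equation}
\label{BC}
u(a,t)=u(b,t)=0,
\end{equation}
its viscous version
$$
u_t-u_{txx}+u_x-u_{xx}+uu_x=f
$$
has a finite-dimensional global attractor (see e.g.\ Wang and Yang \cite{WY}).
Here the size of the time-independent force $f$ plays no role, because the energy
identity contains the coercive term $\|u_x\|^2$.

That term disappears when the viscosity acts only through the past history of $u$, as in
\begin{equation}
\label{BBM}
u_t - u_{txx} + u_x - \int_0^\infty g(s) u_{xx}(t-s) \d s + u u_x = f,
\end{equation}
where $g\geq0$ is a convex kernel of unit mass. The dissipation now measures time averages of $u$.
Since the nonlinearity speeds up large solutions, it is conceivable that they oscillate too fast to be damped
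efficiently, and that a strong force sustains them.

Dell'Oro, Mammeri and Pata \cite{DMP} proved that \eqref{BBM} is exponentially stable when $f=0$.
The forced problem was studied by Dell'Oro, Goubet, Mammeri and Pata \cite{DGMP}, whose paper is our starting point.
Their main theorem gives a global attractor, bounded in a more regular space, under three hypotheses:
$f\in L^2(\I)$ has a primitive whose norm is below a structural threshold; $\mu=-g'$ is bounded; and $\mu$ satisfies
the Dafermos condition
\begin{equation}
\label{daf}
\mu'+\delta\mu\leq0\quad\text{for some }\delta>0.
\end{equation}
To our knowledge, large forces have so far been treated only with an additional instantaneous damping.
This is done by Dell'Oro and Mammeri \cite{DM}, who add a Rayleigh friction to \eqref{BBM},
and by Di Plinio, Giorgini, Pata and Temam \cite{DGPT}, who consider
the Navier-Stokes-Voigt system with memory and Ekman damping.

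In this paper we prove that \eqref{BBM} needs neither a small force nor additional damping.
\emph{For every $f\in H^{-1}(\I)$, the global attractor exists if and only if
$g\leq\Theta\mu$ for some $\Theta>0$.} This condition is strictly weaker than \eqref{daf}, and $\mu$ may be unbounded.
Whenever it holds, there is also an exponential attractor, and the radius of the global attractor
is at most $C(\|f\|_{-1}+\|f\|_{-1}^{11/9})$.
The argument applies to the more general equation
\begin{equation}
\label{gBBM}
u_t - u_{txx} - \int_0^\infty g(s) u_{xx}(t-s) \d s + \varphi(u)_x = f,
\end{equation}
provided that the flux $\varphi$ lies above $-c(1+|u|)$.
Equation \eqref{BBM} is the case $\varphi(u)=u+\frac12u^2$.

Let us outline the idea. Solving \eqref{gBBM} for $u_{xt}$, we find
$$
u_{xt}=\varphi(u)-K\varphi(u)+r,
$$
where $r$ collects the memory and the force, and $K$ is the resolvent of the \emph{Neumann} Laplacian.
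The Green function of $K$ lies between two positive constants.
So, if $\varphi\geq0$, the term $K\varphi(u)$ is comparable at every point with the total mass of the flux.
Near the boundary, \eqref{BC} keeps $\varphi(u)$ too small to balance this term.
On the other hand, smooth time averages of $u_{xt}$ are controlled by the dissipation.
It follows that the dissipation controls the mass of the flux, hence
the variation in time of $u_x$, and finally the whole energy.
The resulting inequality (Proposition \ref{obs}) says that the dissipation over a unit time interval tends to
infinity with the energy. The supply from the force, instead, can be bounded independently of the energy, by a device of \cite{DGMP}.

\subsection*{Plan of the paper}
Sections \ref{S2} and \ref{S3} contain the setting and the solution semigroup, and the results are stated in Section \ref{S4}.
In Section \ref{S5} we collect the information carried by the memory. Section \ref{S6}, the core of the paper,
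is devoted to the observability inequality, from which the dissipative estimate is derived in Section \ref{S7}.
A compact attracting set is found in Section \ref{S8}, and the proof of the main theorem is completed in Section \ref{S9}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Functional Setting and Notation}
\label{S2}

\subsection{Geometric spaces}
We mostly keep the notation of \cite{DGMP}. The norm and the inner product of $\HH=L^2(\I)$ are $\|\cdot\|$ and $\l\cdot,\cdot\r$,
and the latter symbol is also used for duality pairings.
Let $A=-\partial_{xx}$ with domain $H^2(\I)\cap H^1_0(\I)$, let $B=I+A$, and
let $\HH^r$ be the Hilbert scale generated by $A$, with
$$
\l u,v\r_r=\l A^{\frac r2}u,A^{\frac r2}v\r,\qquad \|u\|_r=\|A^{\frac r2}u\|.
$$
Thus $\HH^1=H_0^1(\I)\subset L^\infty(\I)$ and $\|u\|_1=\|u_x\|$.

\subsection{Assumptions on the force and on the flux}
The force is any $f\in\HH^{-1}$. We write $f=F_x$, where $F\in\HH$ has zero mean, so that
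$\|F\|=\|f\|_{-1}$.
The flux $\varphi\in{\mathcal C}^2(\R)$ is assumed to satisfy, for some $c\geq0$,
\begin{equation}
\label{flux}
\varphi(y)\geq -c(1+|y|),\quad\forall y\in\R.
\end{equation}
Every convex function does. The reflection $x\mapsto a+b-x$ turns $\varphi$ into $-\varphi$, so concave fluxes are covered too.
We set $\beta=\frac12$ if $\varphi(y)/(1+y^2)$ is bounded above, and $\beta=0$ otherwise, and we define
$$
\gamma=\frac13+\frac{4}{3(1+\beta)},\qquad \alpha=1-\frac1\gamma.
$$
For \eqref{BBM} we have $\gamma=\frac{11}9$ and $\alpha=\frac2{11}$. When $\beta=0$, we have $\gamma=\frac53$ and $\alpha=\frac25$.

\subsection{Assumptions on the memory kernel}
Throughout the paper, $g(s)=\int_s^\infty\mu(y)\d y$, where $\mu\geq0$ is nonincreasing and locally absolutely continuous
on $\R^+=(0,\infty)$, with
$$
\kappa=\int_0^\infty\mu(s)\d s<\infty,\qquad \int_0^\infty s\mu(s)\d s=1.
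$$
The following condition is assumed only where stated.

\smallskip
\begin{itemize}
\item[{\bf (M)}] There is $\Theta>0$ such that $g(s)\leq\Theta\mu(s)$ for every $s>0$.
\end{itemize}

\smallskip
\noindent
It implies $g(s)\leq\kappa\e^{-s/\Theta}$, so that all the moments of $\mu$ are finite.
An integration shows that \eqref{daf} implies (M). Condition (M) also holds for every compactly supported $\mu$,
whereas \eqref{daf} fails as soon as $\mu$ is a positive constant on some interval.
Condition (M) is well known in viscoelasticity; see \cite{CP,GMPZ}, where it is also used in the equivalent
form $\mu(s+t)\leq C\e^{-\delta t}\mu(s)$.

\subsection{Memory spaces}
For $r=0,1$ (the index $0$ being omitted), let
$$
\M^r=L^2_\mu(\R^+;\HH^{r+1}),\qquad \H^r=\HH^{r+1}\times\M^r,
$$
with
$$
\|\eta\|_{\M^r}^2=\int_0^\infty\mu(s)\|\eta(s)\|_{r+1}^2\d s,\qquad
\|(u,\eta)\|_{\H^r}^2=\|u\|_r^2+\|u\|_{r+1}^2+\|\eta\|_{\M^r}^2.
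$$
The right translations form a strongly continuous contraction semigroup on $\M$. Its generator is denoted by $T$.

\subsection{Constants}
A constant is called \emph{structural} if it depends only on $\I$, $\mu$ and $\varphi$.
Up to the end of Section \ref{S7}, the letter $C$ stands for a positive structural constant, which may vary from line to line.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Solution Semigroup}
\label{S3}

\noindent
In terms of the integrated history $\eta^t(s)=\int_0^su(t-y)\d y$ of Dafermos \cite{DAF}, problem \eqref{gBBM}, \eqref{BC} becomes
\begin{equation}
\label{base}
\begin{cases}
Bu_t+A\sigma+\varphi(u)_x=f,\\
\eta_t=T\eta+u,
\end{cases}
\qquad\text{where}\qquad
\sigma(t)=\int_0^\infty\mu(s)\eta^t(s)\d s.
\end{equation}
Note that $\|\sigma\|_1\leq\sqrt\kappa\|\eta\|_\M$. The map
$$
(u,\eta)\mapsto\big(B^{-1}(f-A\sigma-\varphi(u)_x),u\big)
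$$
is Lipschitz continuous from bounded subsets of $\H$ into $\H$.
By the standard theory of semilinear equations \cite[Chapter 6]{PAZ}, each $z=(u(0),\eta^0)\in\H$ gives rise to a unique maximal
mild solution, which depends continuously on $z$ and is global unless its norm blows up.
The component $u$ is of class ${\mathcal C}^1$ with values in $\HH^1$. The component $\eta$ is given by
\begin{equation}
\label{rep}
\eta^t(s)=U(t)-U(t-s),\qquad
U(t)=\begin{cases}
\int_0^tu(y)\d y & t\geq0,\\
-\eta^0(-t) & t<0.
\end{cases}
\end{equation}
We define the energy and the dissipation rate
$$
\E(t)=\|(u(t),\eta^t)\|_\H^2,\qquad
\Gamma(t)=-\int_0^\infty\mu'(s)\|\eta^t(s)\|_1^2\d s\in[0,\infty].
$$
We include a proof of the energy identity, since it is needed for all data and for possibly unbounded kernels.

\begin{proposition}
\label{enid}
Every solution satisfies
\begin{equation}
\label{energy}
\E(t)+\int_0^t\Gamma(\tau)\d\tau=\E(0)+2\int_0^t\l f,u(\tau)\r\d\tau.
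\end{equation}
\end{proposition}

\begin{proof}
By \eqref{BC} we have $\l\varphi(u)_x,u\r=0$. Hence
$$
\ddt\big[\|u\|^2+\|u\|_1^2\big]+2\l\sigma,u\r_1=2\l f,u\r.
$$
By \eqref{rep}, $\|\eta^\tau\|_\M^2$ is the integral over $y<\tau$ of
$j(\tau,y)=\mu(\tau-y)\|U(\tau)-U(y)\|_1^2$, and
$$
\partial_\tau j(\tau,y)=\mu'(\tau-y)\|U(\tau)-U(y)\|_1^2+2\mu(\tau-y)\l U(\tau)-U(y),u(\tau)\r_1.
$$
If $y\geq0$, then $j(\tau,y)\to0$ as $\tau\downarrow y$, because $s\mu(s)\leq\kappa$.
Integrate over $\tau\in(\max\{y,0\},t)$, and then over $y<t$.
The first term has a sign and the second is summable, so the order of integration can be exchanged. This gives
$$
\|\eta^t\|_\M^2-\|\eta^0\|_\M^2=-\int_0^t\Gamma\,\d\tau+2\int_0^t\l\sigma,u\r_1\d\tau,
$$
and \eqref{energy} follows.
\end{proof}

The Gronwall lemma now yields
\begin{equation}
\label{crude}
\E(t)\leq\big(\E(0)+t\|F\|^2\big)\e^t.
\end{equation}
Thus \eqref{base} generates a strongly continuous semigroup $S(t)z=(u(t),\eta^t)$ on $\H$.

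%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Statement of the Main Results}
\label{S4}

\noindent
Let $\dist(\B_1,\B_2)=\sup_{z_1\in\B_1}\inf_{z_2\in\B_2}\|z_1-z_2\|_\H$.
A set $\B_*$ is \emph{attracting} if $\dist(S(t)\B,\B_*)\to0$ as $t\to\infty$, for every bounded $\B\subset\H$.

\begin{definition}
The \emph{global attractor} is a compact attracting set $\A\subset\H$ with $S(t)\A=\A$ for all $t\geq0$.
An \emph{exponential attractor} is a compact set $\EE\subset\H$ of finite fractal dimension,
with $S(t)\EE\subset\EE$ for all $t\geq0$, such that
$$
\dist(S(t)\B,\EE)\leq C_\B\,\e^{-\omega_0t}
$$
for every bounded $\B\subset\H$, where $\omega_0>0$ is independent of $\B$.
\end{definition}

The first theorem provides an absorbing set for every force.

\begin{theorem}
\label{diss}
Assume {\rm (M)}. There are structural constants $C,\nu>0$ such that
$$
\E(t)\leq C\E(0)\exp\Big(-\frac{\nu t}{1+\E(0)^\alpha}\Big)+C\big(\|F\|^2+\|F\|^{2\gamma}\big)
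$$
for every $f\in\HH^{-1}$, every $z\in\H$ and every $t\geq0$.
\end{theorem}

Under (M), we set $u_f=A^{-1}f$ and $z_f=(u_f,su_f)\in\H$. This is the equilibrium of \eqref{base} with $\varphi\equiv0$,
and it belongs to $\H^1$ exactly when $f\in\HH$. Our main result is the following.

\begin{theorem}
\label{main}
Let $f\in\HH^{-1}$ be arbitrary. The following statements are equivalent.
\begin{itemize}
\item[(i)] Condition {\rm (M)} holds.
\item[(ii)] $S(t)$ has the global attractor $\A$.
\item[(iii)] $S(t)$ has an exponential attractor $\EE$.
\end{itemize}
If they hold, then $\A$ has finite fractal dimension,
$$
\sup_{z\in\A}\|z\|_\H\leq C\big(\|F\|+\|F\|^\gamma\big)
$$
with $C$ structural, and $\EE\supset\A$ can be chosen so that $\EE-z_f$ is bounded in $\H^1$.
In particular, $\A$ is a bounded subset of $\H^1$ if and only if $f\in\HH$.
\end{theorem}

\begin{remark}
We do not know whether $\gamma$ is optimal. It cannot be replaced by an exponent below $1$. Indeed, if $v\in\HH^1$ and $|v|\leq1$,
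then $(v,sv)$ is an equilibrium for the force $f=Av+\varphi(v)_x$. Here $\|F\|\leq\|v\|_1+C$, and $\|v\|_1$ can be arbitrarily large.
\end{remark}

\begin{remark}
The nonlinearities $u_x+u^pu_x$, considered in \cite{DMP} for $f=0$, are covered for every odd $p$.
For even $p\geq2$, condition \eqref{flux} fails and we make no claim.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Three Lemmas on the Memory}
\label{S5}

\noindent
From here to the end of Section \ref{S8} we assume (M). We fix a solution and put
$$
\D(t)=\Gamma(t)+\|\eta^t\|_\M^2.
$$
The first lemma shows that $\D$ controls a primitive of $u$ in time. The truncation of the kernel used in the proof comes from \cite{PAT}.

\begin{lemma}
\label{prim}
There is $Y\in{\mathcal C}^2([0,\infty);\HH^1)$ such that $Y_t=u$ and
$$
\|Y(t)\|_1^2\leq C\|\eta^t\|_\M^2+Ct\int_0^t\Gamma(\tau)\d\tau.
$$
\end{lemma}

\begin{proof}
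Let $\mu_*=\min\{\mu,1\}$ and $\kappa_*=\int_0^\infty\mu_*(s)\d s>0$. Define
$$
\theta(t)=\int_0^\infty\mu_*(s)\eta^t(s)\d s,\qquad
\theta_1(t)=\int_0^\infty\mu_*'(s)\eta^t(s)\d s.
$$
Since $\mu_*\leq\mu$, $|\mu_*'|\leq|\mu'|$ and $\int_0^\infty|\mu_*'(s)|\d s\leq1$, we have
$\|\theta\|_1^2\leq\kappa\|\eta\|_\M^2$ and $\|\theta_1\|_1^2\leq\Gamma$.
Repeating the computation of Proposition \ref{enid} with $\mu_*(\tau-y)(U(\tau)-U(y))$ in place of $j(\tau,y)$, we get
$$
\theta(t)-\theta(0)=\kappa_*U(t)+\int_0^t\theta_1(\tau)\d\tau.
$$
The function $Y(t)=\kappa_*^{-1}\big[\theta(t)-\int_0^t\theta_1(\tau)\d\tau\big]$ has the required properties.
\end{proof}

Under \eqref{daf} one has $\delta\|\eta^t\|_\M^2\leq\Gamma(t)$. Under (M) this may fail, but an integrated version survives.
Its proof uses the classical argument of Steinhaus on difference sets.

\begin{lemma}
\label{stein}
For every $t\geq0$,
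$$
\int_0^t\|\eta^\tau\|_\M^2\d\tau\leq C\|\eta^0\|_\M^2+C\int_0^t\Gamma(\tau)\d\tau.
$$
\end{lemma}

\begin{proof}
As $\mu$ is locally absolutely continuous, vanishes at infinity and is not identically zero,
there is a bounded set $P\subset\R^+$ of positive measure on which
$\mu$ and $-\mu'$ are bounded below by a positive constant. Then
$$
\pi(\tau)=\int_P\|\eta^\tau(s)\|_1^2\d s\leq C\min\big\{\Gamma(\tau),\|\eta^\tau\|_\M^2\big\}.
$$
It is therefore enough to prove the lemma with $\Pi=\int_0^t\pi(\tau)\d\tau$ in place of the integral of $\Gamma$.

Translations are continuous in $L^1(\R)$, so there is $h_0>0$ such that $|P\cap(P-h)|\geq\frac12|P|$ for $0\leq h\leq h_0$.
For $0\leq h\leq\min\{h_0,\tau\}$, formula \eqref{rep} gives
$$
U(\tau)-U(\tau-h)=\eta^\tau(s+h)-\eta^{\tau-h}(s).
$$
Taking squared norms and integrating over $s\in P\cap(P-h)$, we obtain
\begin{equation}
\label{step}
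\|U(\tau)-U(\tau-h)\|_1^2\leq C\big[\pi(\tau)+\pi(\tau-h)\big].
\end{equation}
Again by \eqref{rep},
\begin{align*}
\|\eta^\tau\|_\M^2&\leq\int_0^\tau\mu(s)\|U(\tau)-U(\tau-s)\|_1^2\d s+2g(\tau)\|U(\tau)\|_1^2\\
&\quad+2\int_0^\infty\mu(s+\tau)\|\eta^0(s)\|_1^2\d s.
\end{align*}
We integrate the three terms over $\tau\in(0,t)$.

For the first, split the increment of length $s$ into $\lceil s/h_0\rceil$ equal steps. By \eqref{step},
$$
\int_s^t\|U(\tau)-U(\tau-s)\|_1^2\d\tau\leq C(1+s)^2\Pi,\quad 0<s<t.
$$
As $\mu$ has a finite second moment, the first term contributes at most $C\Pi$.

For the second, let $\tau\in(nh_0,(n+1)h_0]$ with $n\geq0$ an integer.
Applying \eqref{step} along the points $\tau,\tau-h_0,\ldots,\tau-nh_0,0$, we find
$$
\|U(\tau)\|_1^2\leq C(n+1)\Big[\pi(0)+\sum_{i=0}^n\pi(\tau-ih_0)\Big].
$$
Hence the contribution is at most
$$
C\big[\pi(0)+\Pi\big]\sum_{n=0}^\infty(n+1)g(nh_0)\leq C\|\eta^0\|_\M^2+C\Pi.
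$$
The third term contributes at most $2\int_0^\infty g(s)\|\eta^0(s)\|_1^2\d s\leq2\Theta\|\eta^0\|_\M^2$.
\end{proof}

Next, we transfer the work of the force to the memory variable. This idea is taken from \cite{DGMP},
where it is built into the energy functionals.

\begin{lemma}
\label{growth}
For every $t\geq0$,
$$
\E(t)+\int_0^t\D(\tau)\d\tau\leq C\E(0)+C(1+t)\|F\|^2.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{prim}, the last term of \eqref{energy} satisfies
\begin{align*}
2\l f,Y(t)-Y(0)\r&\leq C\|F\|\Big[\E(t)+\E(0)+t\int_0^t\Gamma\,\d\tau\Big]^{\frac12}\\
&\leq\frac12\Big[\E(t)+\E(0)+\int_0^t\Gamma\,\d\tau\Big]+C(1+t)\|F\|^2.
\end{align*}
This proves the claim with $\Gamma$ in place of $\D$, and Lemma \ref{stein} does the rest.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Nonlinear Observability Inequality}
\label{S6}

\noindent
In this section we work on the time interval $[0,1]$, and we define $R,G\geq0$ by
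$$
R^2=\max_{t\in[0,1]}\E(t),\qquad G^2=\|F\|^2+\int_0^1\D(t)\d t.
$$

\begin{proposition}
\label{obs}
Every solution satisfies $R\leq C(G+G^\gamma)$.
\end{proposition}

\subsection{The equation for the slope}
For $q\in\HH$, let $v=Kq\in H^2(\I)$ be the solution of
$$
v-v_{xx}=q,\qquad v_x(a)=v_x(b)=0.
$$
The operator $K$ is selfadjoint on $\HH$, with $0\leq K\leq I$ and $K1=1$. Its Green function is
$$
k(x,y)=\frac{\cosh(\min\{x,y\}-a)\cosh(b-\max\{x,y\})}{\sinh(b-a)}.
$$
Consequently, for $q\geq0$ and every $x\in\I$,
\begin{equation}
\label{green}
\frac1{\sinh(b-a)}\int_\I q(y)\d y\leq(Kq)(x)\leq\coth(b-a)\int_\I q(y)\d y.
\end{equation}

The first equation of \eqref{base} reads $Bu_t=-q_x$, with $q=\varphi(u)-\sigma_x-F$.
If $v=Kq$, then $v_x\in\HH^1$ and $Bv_x=q_x$. Thus $u_t=-v_x$ and $u_{xt}=q-Kq$.
Let $W=Y_x$, with $Y$ from Lemma \ref{prim}, and let $r=-(I-K)(\sigma_x+F)$. We have shown that
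\begin{equation}
\label{slope0}
W_t=u_x,\qquad W_{tt}=(I-K)\varphi(u)+r.
\end{equation}
Since $|u|\leq CR$ on $\I\times[0,1]$, by \eqref{flux} there is a structural $c_0$ such that
$$
\psi=\varphi(u)+c_0(1+R)\geq0\quad\text{on }\I\times[0,1].
$$
As $I-K$ annihilates constants,
\begin{equation}
\label{slope}
W_{tt}=\psi-K\psi+r.
\end{equation}
We have $W\in{\mathcal C}^2([0,1];\HH)\subset L^2(\I;H^2(0,1))$, so \eqref{slope} can be read for almost every fixed $x$.
By Lemma \ref{prim} and the bound $\|r\|\leq\sqrt\kappa\|\eta\|_\M+\|F\|$, the function
\begin{equation}
\label{rho}
\rho(x)=\Big(\int_0^1\big[W(x,t)^2+r(x,t)^2\big]\d t\Big)^{\frac12}
\qquad\text{satisfies}\qquad\|\rho\|\leq CG.
\end{equation}

We will use an elementary inequality. If $J$ is an interval of length $h$ and $y\in H^2(J)$, then
\begin{equation}
\label{inter}
\sup_J|y'|\leq\int_J|y''|\d t+Ch^{-\frac32}\|y\|_{L^2(J)}.
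\end{equation}
To see this, take $\zeta\geq0$ smooth and compactly supported in $J$, with unit integral and $\|\zeta'\|_{L^2(J)}\leq Ch^{-3/2}$.
At each point, $y'$ differs from $\int_J\zeta y'\d t=-\int_J\zeta'y\,\d t$ by at most $\int_J|y''|\d t$.

\subsection{The mass of the flux}
For $\lambda\in[\frac14,\frac12]$, let $J_\lambda=[\frac12-\lambda,\frac12+\lambda]$ and
$$
\Phi_\lambda(x)=\int_{J_\lambda}\psi(x,t)\d t,\qquad M(\lambda)=\int_\I\Phi_\lambda(x)\d x.
$$
Both quantities are finite, nonnegative and nondecreasing in $\lambda$.

\begin{lemma}
\label{point}
Let $\frac14\leq\lambda<\lambda'\leq\frac12$ and $d=\lambda'-\lambda$. For almost every $x\in\I$,
\begin{align}
\label{P1}
M(\lambda)&\leq C\Phi_{\lambda'}(x)+Cd^{-2}\rho(x),\\
\label{P2}
\sup_{t\in J_\lambda}|W_t(x,t)|+\int_{J_\lambda}|W_{tt}(x,t)|\d t&\leq CM(\lambda')+Cd^{-2}\rho(x).
\end{align}
\end{lemma}

\begin{proof}
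Choose a smooth $\chi=\chi(t)$ with values in $[0,1]$, equal to $1$ on $J_\lambda$, supported in the interior of $J_{\lambda'}$,
and with $|\chi''|\leq Cd^{-2}$. The function $\Phi=\int_0^1\chi\psi\,\d t$ satisfies $\Phi_\lambda\leq\Phi\leq\Phi_{\lambda'}$.
Multiplying \eqref{slope} by $\chi$ and integrating by parts twice,
$$
|\Phi-K\Phi|=\Big|\int_0^1(\chi''W-\chi r)\d t\Big|\leq Cd^{-2}\rho.
$$
The lower bound in \eqref{green} gives
$$
M(\lambda)\leq CK\Phi\leq C\Phi+Cd^{-2}\rho,
$$
which implies \eqref{P1}. By \eqref{slope}, the sign of $\psi$ and the upper bound in \eqref{green},
$$
\int_{J_\lambda}|W_{tt}|\d t\leq\Phi+K\Phi+\rho\leq2K\Phi+Cd^{-2}\rho\leq CM(\lambda')+Cd^{-2}\rho.
$$
The bound on the supremum follows from \eqref{inter} with $J=J_\lambda$.
\end{proof}

The left-hand side of \eqref{P1} does not depend on $x$. We are thus free to take $x$ close to the boundary, where $u$ is small.
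Let $G_*=\max\{1,G\}$.

\begin{lemma}
\label{layer}
We have $M(\frac38)\leq C\big(G_*^{2/(1+\beta)}+R\big)$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Fix $\frac38\leq\lambda<\lambda'\leq\frac12$, let $d=\lambda'-\lambda$, and let $\lambda''$ be the midpoint of $\lambda$ and $\lambda'$.
Set
$$
Z=(d^{-2}G_*)^{\frac2{1+\beta}}\geq1,\qquad N=M(\lambda')+Z,\qquad\ell=\eps N^{\beta-1}.
$$
Here $0<\eps\leq\min\{1,b-a\}$ is to be chosen, and the constants $C$ are independent of $\eps$ until it is fixed.
Note that $\ell\leq b-a$ and
$$
d^{-2}G\leq Z^{\frac{1+\beta}2}\leq N^{\frac{1+\beta}2}.
$$
Apply \eqref{P2} to the pair $\lambda''<\lambda'$, and integrate in space from $a$.
Since $W_t=u_x$ and $u(a,t)=0$, on the rectangle $(a,a+\ell)\times J_{\lambda''}$ we obtain from \eqref{rho}
$$
|u|\leq C\ell M(\lambda')+Cd^{-2}G\sqrt\ell\leq C\sqrt\eps\,N^\beta.
$$
If $\beta=\frac12$, it follows that $\varphi(u)\leq C(1+\eps N)$ there. If $\beta=0$, then $|u|\leq C$, and so $\varphi(u)\leq C$.
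In both cases,
$$
\Phi_{\lambda''}(x)\leq C(1+R+\eps N),\quad\forall x\in(a,a+\ell).
$$

\smallskip
\noindent
{\bf Step 2.} Apply \eqref{P1} to the pair $\lambda<\lambda''$, and take the average over $(a,a+\ell)$.
The average of $\rho$ is at most $CG/\sqrt\ell$. Hence
$$
M(\lambda)\leq C(1+R+\eps N)+\frac{C}{\sqrt\eps}\,Z^{\frac{1+\beta}2}N^{\frac{1-\beta}2}.
$$
Fix a structural $\eps$ with $C\eps\leq\frac1{64}$. By the Young inequality,
$M(\lambda)\leq\frac1{32}N+C(Z+R)$. Therefore,
\begin{equation}
\label{hole}
M(\lambda)\leq\frac1{32}M(\lambda')+\frac{C}{(\lambda'-\lambda)^4}\big(G_*^{\frac2{1+\beta}}+R\big).
\end{equation}

\smallskip
\noindent
{\bf Step 3.} We conclude with the usual iteration of regularity theory (cf.\ \cite{GG}).
Using \eqref{hole} along $\lambda_i=\frac12-2^{-i-3}$, we get for every $n\geq1$
$$
M(\tfrac38)\leq32^{-n}M(\tfrac12)+C\big(G_*^{\frac2{1+\beta}}+R\big)\sum_{i=0}^{n-1}\frac{16^i}{32^i}.
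$$
Since $M(\frac12)$ is finite, we may let $n\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{obs}}
For $t,\tau\in[0,1]$, the energy identity gives
$$
\E(t)\leq\E(\tau)+G^2+2GR\leq\E(\tau)+3G^2+\tfrac12R^2.
$$
Thus $R^2\leq2\E(\tau)+6G^2$. Averaging over $\tau\in J_{1/4}$ and using the Poincar\'e inequality,
\begin{equation}
\label{aver}
R^2\leq C\int_\I\int_{J_{1/4}}W_t^2\,\d t\,\d x+CG^2.
\end{equation}
Let $V(x)=\int_{J_{1/4}}|W_{tt}(x,t)|\d t$. Given $h\in(0,1]$, divide $J_{1/4}$ into $\lceil1/h\rceil$ equal intervals.
Applying \eqref{inter} on each of them, squaring and summing, we find
$$
\int_{J_{1/4}}W_t^2\,\d t\leq ChV(x)^2+Ch^{-2}\rho(x)^2.
$$
Together with \eqref{rho} and \eqref{aver}, this yields
\begin{equation}
\label{key}
R^2\leq Ch\|V\|^2+Ch^{-2}G^2,\quad\forall h\in(0,1].
\end{equation}
By \eqref{P2} for the pair $\frac14<\frac38$ and by Lemma \ref{layer},
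$$
\|V\|\leq C\big(G_*^{\frac2{1+\beta}}+R\big).
$$
In \eqref{key} we choose $h=\eps G_*^{\frac23-\frac4{3(1+\beta)}}\leq\eps$, with $\eps>0$ a structural constant
small enough to absorb $ChR^2$. The result is
$$
R^2\leq CG_*^{\frac23+\frac8{3(1+\beta)}}=CG_*^{2\gamma}.
$$
This proves the proposition when $G\geq1$. When $G<1$, it shows that $R\leq C$.
In that case $\|\varphi(u)-\varphi(0)\|\leq CR$ on $[0,1]$, so that \eqref{slope0} and \eqref{rho} give $\|V\|\leq C(R+G)$.
Taking a small structural $h$ in \eqref{key}, we arrive at $R\leq CG$.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Dissipative Estimate:\ Proof of Theorem \ref{diss}}
\label{S7}

\noindent
Put $\Lambda=\|F\|^2+\|F\|^{2\gamma}$. Since the system is autonomous, Lemma \ref{growth} and Proposition \ref{obs}
can be applied starting from any time.

\begin{lemma}
\label{half}
There is a structural $C_1>0$ with the following property. For every $X\geq0$ there is an integer
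$1\leq n(X)\leq C_1(1+X^\alpha)$ such that $\E(0)\leq X$ implies
$$
\E(n(X))\leq\frac X4+C_1\Lambda,\qquad\sup_{0\leq t\leq n(X)}\E(t)\leq C_1(X+\Lambda).
$$
\end{lemma}

\begin{proof}
Let $n\geq1$ be an integer. By Lemma \ref{growth}, there is $i\in\{0,\ldots,n-1\}$ such that
$$
\|F\|^2+\int_i^{i+1}\D(t)\d t\leq C\Big(\frac Xn+\|F\|^2\Big).
$$
Proposition \ref{obs} on $[i,i+1]$, followed by Lemma \ref{growth} on $[i,n]$, gives
$$
\E(n)\leq C\E(i)+Cn\|F\|^2\leq C\Big[\frac Xn+\Big(\frac Xn\Big)^\gamma\Big]+C\Lambda+Cn\|F\|^2.
$$
Take $n=\lceil m(1+X^\alpha)\rceil$ with $m\geq1$. As $(1-\alpha)\gamma=1$, the expression in square brackets is at most $2X/m$.
We fix a structural $m$ for which its contribution is at most $X/8$.
By the Young inequality with exponents $1/\alpha$ and $\gamma$,
$$
Cn\|F\|^2\leq C(1+X^\alpha)\|F\|^2\leq\frac X8+C\Lambda.
$$
This proves the first bound. The second follows from the last inequality and Lemma~\ref{growth}.
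\end{proof}

Define
$$
X_k=2^{-k}\E(0)+4C_1\Lambda,\qquad t_0=0,\qquad t_{k+1}=t_k+n(X_k).
$$
Since $\frac14X_k+C_1\Lambda\leq X_{k+1}$, Lemma \ref{half} shows by induction that $\E(t_k)\leq X_k$ and
$$
\E(t)\leq C2^{-k}\E(0)+C\Lambda,\quad\forall t\in[t_k,t_{k+1}].
$$
Note that $t_k\to\infty$. If $\E(0)\leq\Lambda$, we conclude that $\E(t)\leq C\Lambda$ for all $t$.
Otherwise $X_k\leq C\E(0)$ for every $k$, so that $t\leq t_{k+1}$ implies
$$
k+1\geq\frac{t}{C(1+\E(0)^\alpha)}.
$$
In either case we obtain the estimate of Theorem \ref{diss}.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Compact Attracting Set}
\label{S8}

\noindent
From now on, constants may also depend on $f$. By Theorem \ref{diss}, the orbit of every bounded set is bounded, and
there is a ball $\B_0\subset\H$ which contains $S(t)\B$ for all large $t$, whenever $\B$ is bounded.

\subsection{The decomposition}
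Let $L(t)$ be the linear contraction semigroup generated by \eqref{base} with $\varphi\equiv0$ and $f=0$.
Theorem \ref{diss} applies to it, and so by linearity there is $\omega>0$ such that
\begin{equation}
\label{lin}
\|L(t)z\|_{\H^r}\leq C\e^{-\omega t}\|z\|_{\H^r},\quad r=0,1.
\end{equation}
The case $r=1$ follows from the case $r=0$, because $A^{1/2}$, acting on both components, is an isometry of $\H^1$ onto $\H$ that commutes with $L(t)$.
Since $z_f$ is an equilibrium of the forced linear problem, the variation of constants formula reads
\begin{equation}
\label{duh}
S(t)z=z_f+L(t)(z-z_f)+\int_0^tL(t-\tau)\big({\mathcal N}(u(\tau)),0\big)\d\tau,
\end{equation}
where ${\mathcal N}(u)=-B^{-1}[\varphi'(u)u_x]$. The map ${\mathcal N}:\HH^1\to\HH^2$ is Lipschitz continuous on bounded sets.

Let $\K$ be the set of all $(u,\eta)$, with $u\in\HH^2$ and $\eta:[0,\infty)\to\HH^2$, such that
$$
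\|u\|_2\leq1,\qquad\eta(0)=0,\qquad\|\eta(s)-\eta(s')\|_2\leq|s-s'|\quad\forall s,s'\geq0.
$$
It is convex, contains $0$, and is bounded in $\H^1$. It is also compact in $\H$. Indeed, by the Arzel\`a-Ascoli theorem,
any sequence in $\K$ has a subsequence along which $u$ converges in $\HH^1$ and $\eta$ converges locally uniformly in $\HH^1$.
The limit lies in $\K$ by weak lower semicontinuity. Convergence in $\M$ follows by dominated convergence,
since $s^2\mu(s)$ is summable.

\begin{lemma}
\label{reg}
Let $m\geq0$, $z\in m\K$ and $p\in{\mathcal C}([0,t];\HH^2)$ with $\sup\|p\|_2\leq m$. Then
$$
L(t)z+\int_0^tL(t-\tau)(p(\tau),0)\d\tau\in Cm\K,
$$
with $C$ independent of $t$, $m$, $z$ and $p$.
\end{lemma}

\begin{proof}
Call $(v(t),\xi^t)$ the left-hand side. By \eqref{lin}, we have $\|v\|_2\leq Cm$ on $[0,t]$.
Since $\xi_t=T\xi+v$ in the mild sense, $\xi^t$ is given by \eqref{rep} with $v$ and $\xi^0$ in place of $u$ and $\eta^0$.
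The corresponding function $U:(-\infty,t]\to\HH^2$ has Lipschitz constant at most $Cm$, and the claim follows.
\end{proof}

\subsection{Two consequences}

\begin{lemma}
\label{comp}
There are $m_1>0$ and a compact set $\X\subset z_f+m_1\K$ such that $S(t)\X\subset\X$ and
$$
\dist(S(t)\B_0,\X)\leq C\e^{-\omega t},\quad\forall t\geq0.
$$
Moreover, $\|S(t)z-S(\tau)z\|_\H\leq C|t-\tau|$ for all $z\in\X$ and $t,\tau\geq0$.
\end{lemma}

\begin{proof}
For $z\in\B_0$, Lemma \ref{reg} shows that the integral in \eqref{duh} stays in $m_0\K$, for some $m_0>0$.
By \eqref{lin}, the distance of $S(t)z$ from $z_f+m_0\K$ is then at most $C\e^{-\omega t}$. Let
$$
\X=\overline{\bigcup_{t\geq0}S(t)(z_f+m_0\K)}.
$$
By \eqref{duh} and Lemma \ref{reg} again, $\X\subset z_f+m_1\K$ for some $m_1$. Hence $\X$ is compact, and it is positively invariant by continuity.
For $z\in\X$, the functions $u$ and $u_t$ are uniformly bounded in $\HH^1$, and $U:\R\to\HH^1$ is uniformly Lipschitz continuous.
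The last assertion now follows from \eqref{rep}.
\end{proof}

\begin{lemma}
\label{smooth}
For every bounded $\B\subset\H$ there is $c_1>0$ such that, for all $z_1,z_2\in\B$ and $t\geq0$,
\begin{gather}
\label{cd}
\|S(t)z_1-S(t)z_2\|_\H\leq\e^{c_1t}\|z_1-z_2\|_\H,\\
\label{sm}
S(t)z_1-S(t)z_2-L(t)(z_1-z_2)\in c_1\e^{c_1t}\|z_1-z_2\|_\H\,\K.
\end{gather}
\end{lemma}

\begin{proof}
Subtract the two formulas \eqref{duh}. Since the orbit of $\B$ is bounded,
$\|{\mathcal N}(u_1)-{\mathcal N}(u_2)\|_2$ is at most a fixed multiple of $\|u_1-u_2\|_1$.
The Gronwall lemma gives \eqref{cd}, and then Lemma \ref{reg} gives \eqref{sm}, up to increasing $c_1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Attractors:\ Proof of Theorem \ref{main}}
\label{S9}

\subsection{Sufficiency}
Assume (M). We construct $\EE$ by the covering method of Efendiev, Miranville and Zelik \cite{EMZ},
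and we enlarge its basin of attraction by the transitivity argument of \cite{FGMZ}. Both are short, so we give the details.

\medskip
\noindent
{\bf Step 1.} Fix $t_*>0$ such that $\|L(t_*)z\|_\H\leq\frac18\|z\|_\H$ for all $z$. Let $c_1$ be given by Lemma~\ref{smooth} for $\B=\X$,
and cover the compact set $c_1\e^{c_1t_*}\K$ with $n\geq2$ balls of radius $\frac18$.
If $\B\subset\X$ has diameter at most $d$, then \eqref{sm}, with $z_2\in\B$ fixed, shows that $S(t_*)\B$ is covered by $n$ balls of radius $\frac d4$.
Let $d_0>0$ be the diameter of $\X$. By induction, $S(kt_*)\X$ is the union of at most $n^k$ sets of diameter at most $2^{-k}d_0$.
Picking one point in each of them, we obtain a finite set $\mathbb F_k\subset S(kt_*)\X$. Define
$$
\EE=\overline{\bigcup_{k\geq0}\,\bigcup_{t\geq0}S(t)\mathbb F_k}\subset\X.
$$
This set is compact and positively invariant, and $\EE-z_f$ is bounded in $\H^1$.
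Since $S(t)\X\subset S(kt_*)\X$ for $t\geq kt_*$,
\begin{equation}
\label{attX}
\dist(S(t)\X,\EE)\leq2d_0\,2^{-t/t_*}.
\end{equation}

\smallskip
\noindent
{\bf Step 2.} Fix $k\geq1$. If $i\geq k$ or $t\geq kt_*$, then $S(t)\mathbb F_i\subset S(kt_*)\X$.
The remaining points of the union defining $\EE$ lie on at most $kn^k$ arcs of trajectories, each of length at most $Ck$ by Lemma \ref{comp}.
Thus $\EE$ is covered by $Ck^2(2n)^k$ closed balls of radius $2^{-k}d_0$, and its fractal dimension is at most $1+\log_2n$.

\medskip
\noindent
{\bf Step 3.} Let $c_2$ be the constant of Lemma \ref{smooth} for a bounded set containing $\X$ and the orbit of $\B_0$.
For $\vartheta\in(0,1)$, write $S(t)=S(\vartheta t)S((1-\vartheta)t)$. By Lemma \ref{comp}, \eqref{cd} and \eqref{attX},
$$
\dist(S(t)\B_0,\EE)\leq C\e^{c_2\vartheta t-\omega(1-\vartheta)t}+C2^{-\vartheta t/t_*}.
$$
For a small $\vartheta$ both terms decay exponentially. Every bounded set is absorbed by $\B_0$ in finite time and has a bounded orbit.
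Hence $\EE$ is an exponential attractor, which proves (iii).

\medskip
\noindent
{\bf Step 4.} A semigroup of continuous maps with a compact attracting set has the global attractor, which is contained in that set
(see e.g.\ \cite{BV}). So (ii) holds, and $\A\subset\EE$. The bound on the radius follows by applying Theorem \ref{diss}
to data in $\A=S(t)\A$ and letting $t\to\infty$.

\subsection{Necessity}
Each of (ii) and (iii) provides a compact attracting set. We show that no such set exists if (M) fails,
by adapting an observation of Chepyzhov and Pata \cite{CP} on linear semigroups.

If $\mu(s+n)\leq\frac12\mu(s)$ for some integer $n\geq1$ and all $s>0$, then $g\leq2n\mu$.
Hence, if (M) fails, for every $n\geq1$ there is $s_n>0$ such that
$$
\mu(s_n+n)>\tfrac12\mu(s_n).
$$
It follows that $\mu>0$ on $\R^+$ and $\mu(s_n)<2\mu(n)\to0$. Therefore $s_n\to\infty$.
Let $\eta_n$ be a unit vector of $\M$ supported in $[s_n,s_n+1]$, and let $z_n=(0,\eta_n)$.

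Fix $t>0$, and consider the seminorms
$$
[\eta]_n=\Big(\int_{s_n+t}^\infty\mu(s)\|\eta(s)\|_1^2\d s\Big)^{\frac12}\leq\|\eta\|_\M.
$$
By \eqref{rep}, the second component of $S(t)z_n$ is
$$
\eta_n^t(s)=\eta_n(s-t)+U_n(t),\quad s>t,
$$
where $\|U_n(t)\|_1$ is bounded uniformly in $n$, by \eqref{crude}.
For $n\geq t+1$ we have $\mu(s+t)\geq\frac12\mu(s)$ on $[s_n,s_n+1]$. Consequently,
$$
[\eta_n^t]_n\geq\frac1{\sqrt2}-\sqrt{g(s_n)}\,\|U_n(t)\|_1,
$$
and the right-hand side tends to $1/\sqrt2$ as $n\to\infty$. On the other hand, $[\eta]_n\to0$ uniformly on compact subsets of $\M$.
Calling $\B$ the closed unit ball of $\H$, we conclude that
$$
\dist(S(t)\B,\B_*)\geq\frac1{\sqrt2}
$$
for every nonempty compact $\B_*\subset\H$ and every $t>0$. So no compact set is attracting, and the proof of Theorem \ref{main} is complete.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
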